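\documentclass{amsart}
\usepackage{amssymb,enumerate}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pic}{pic}
\newcommand{\mC}{\mathbb C}
\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\bb}{\mathrm b}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

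\begin{document}

\title[The equivariant $J$-homomorphism]{Rigidity of the equivariant $J$-homomorphism,\\ and the Adams conjecture for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for every compact Lie group, that a stably fibre homotopy trivial equivariant vector bundle comes from the K-theory of the orbispace in which each isotropy group is replaced by its group of components. This determines the kernel of the equivariant $J$-homomorphism up to finite index on every finite complex. We determine the kernel exactly at a prime $p$, in terms of Adams operations, when the component groups are $p$-groups. For actions with connected isotropy groups, the kernel is the pullback of the classical kernel on the orbit space. The injectivity behind the Segal--Becker splitting is the case of a trivially acting circle. The proof applies a Thom isomorphism with bounded weights to the loops traced out by one-parameter subgroups.
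\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper asks which equivariant vector bundles have stably trivial sphere bundles. Let $G$ be a compact Lie group and $X$ a finite $G$-CW-complex. A class in $KO_G(X)$ is {\em $J$-trivial} if it can be written as $[E]-[F]$, where the fibrewise one-point compactifications $S^E$ and $S^F$ are $G$-fibre homotopy equivalent. We determine the group of $J$-trivial classes up to finite index for all $G$ and $X$. We determine it exactly under conditions on the component groups of the isotropy groups.\medskip

We begin with some history. For the trivial group, the answer is given by Adams' work on the groups $J(X)$ \cite{adams} and the solution of his conjecture \cite{quillen,sullivan,becker-gottlieb}: at each prime, the $J$-trivial classes are the image of an operation $\psi^r-1$. Equivariant forms of the Adams conjecture go back to tom Dieck \cite{tomdieck}, Hauschild and Waner \cite{hauschild-waner} and McClure \cite{mcclure}. For finite groups they have led to descriptions of the kernel; see \cite{mcclure}, French \cite{french}, and the recent work of Balderrama \cite{balderrama}. We know of no such description for general actions of groups of positive dimension.

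Two special cases point in opposite directions. For a free action, the problem is the classical one on $X/G$, and $J$-trivial classes abound. If the circle acts trivially on $X$ and by scalars on complex vector bundles, then the $J$-homomorphism is injective. This is a form of the Segal--Becker splitting \cite{segal}. Indeed, the stable space of equivariant self-equivalences of spheres with free linear circle action is $\Omega^\infty\Sigma^\infty\Sigma\mC P^\infty_+$, and the map to it from the unitary group is a delooped Segal--Becker section; compare \cite{becker-schultz,crabb}. Schwede \cite{schwede} has made that section Real-global and used it to construct global Adams operations. Our results explain how the two extremes fit together when the isotropy groups vary.\medskip

The answer involves a variant $KO^\bb_G$ of equivariant K-theory that we call {\em basic K-theory}, see Construction \ref{con:basic}. Its value on an orbit $G/H$ is $RO(\pi_0H)$ in place of $RO(H)$. It comes with a ring homomorphism $\iota\colon KO^\bb_G(X)\to KO_G(X)$. We write $B_G(X)$ for the image and call its elements {\em basic}. The abelian group $B_G(X)$ is finitely generated, whereas $KO_G(X)$ usually is not. The following is proved as Theorem \ref{thm:A}.\medskip

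{\bf Theorem A.} {\em For every compact Lie group $G$ and every finite $G$-CW-complex $X$, all $J$-trivial classes in $KO_G(X)$ are basic. They have finite index in the group of basic classes $\xi$ such that $\dim(\xi_x^H)=0$ for all $x\in X$ and $H\leq G_x$.}\medskip

This obstruction cannot be found by restricting to finite subgroups or to fixed sets of circles. Example \ref{eg:torus} gives a class for the 2-torus that passes both tests, although no nonzero multiple of it is $J$-trivial.

For a prime $p$, we call $\xi$ {\em $p$-trivial} if some multiple $m\xi$, with $m>0$ prime to $p$, has the form $[E]-[F]$, where there is a fibrewise based $G$-map $S^E\to S^F$ that is a mod $p$ homology equivalence on all fixed sets of all fibres. We put $r=3$ if $p=2$. Otherwise $r$ is an odd positive integer that generates $(\mZ/p^2)^\times$. Theorem \ref{thm:B} is the Adams conjecture, together with its converse:\medskip

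{\bf Theorem B.} {\em Suppose that $\pi_0(G_x)$ is a $p$-group for all $x\in X$. Then a class in $KO_G(X)$ is $p$-trivial if and only if a multiple of it prime to $p$ lies in $(\psi^r-1)B_G(X)$.}\medskip

When all isotropy groups are connected, this applies at every prime and gives an integral answer, Corollary \ref{cor:C}:\medskip

{\bf Theorem C.} {\em Suppose that all isotropy groups of $X$ are connected. Then a class in $KO_G(X)$ is $J$-trivial if and only if it is pulled back from a $J$-trivial class in $KO(X/G)$.}\medskip

If a prime other than $p$ divides the order of some $\pi_0(G_x)$, we determine the $p$-trivial classes only up to finite index. We do not know whether every $J$-trivial class lifts to a class in $KO_G^\bb(X)$ whose spherical fibration in the sense of Construction \ref{con:spheres} is trivial.\medskip

We give two applications. The first, Theorem \ref{thm:D}, extends the injectivity in the Segal--Becker splitting from the tautological representation of the circle to arbitrary representations.\medskip

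{\bf Theorem D.} {\em If a connected normal subgroup $N$ of $G$ acts trivially on $X$, then every $J$-trivial class lies in the summand $KO_{G/N}(X)$ of $KO_G(X)$. For $n\geq1$, the homomorphism $J\colon\widetilde{KO}_G(S^{n+1})\to\pi_n^G(\mS)$ is split injective on every finite sum of isotypical summands on which the identity component of $G$ acts non-trivially.}\medskip

The second, Corollary \ref{cor:E}, concerns the homotopy invariance of tangent bundles.\medskip

{\bf Theorem E.} {\em Let $h\colon M\to M'$ be a $G$-homotopy equivalence of closed smooth $G$-manifolds. Then $[TM]-h^*[TM']$ is basic. If $M$ has connected isotropy groups, this class is pulled back from a $J$-trivial class on $M/G$.}\medskip

To prove Theorem A, we extend a map $f\colon S^E\to S^F$ to the loops in the fibres that are orbits of one-parameter subgroups. We then compare Thom classes in a form of Real-equivariant K-theory in which the weights of these subgroups are bounded from below. To first order in the rotation character $q$, the ratio of the Thom classes is $\delta\cdot(1+q\cdot([E]-[F]))$, where $\delta$ is the K-theoretic degree of $f$. The bounds force both coefficients to be basic.

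This argument borrows several ideas. The weight estimate is modelled on Atiyah and Hirzebruch \cite{atiyah-hirzebruch}. The use of loops is modelled on the proofs of Witten rigidity \cite{bott-taubes}; for families over a base with trivial action, see \cite{liu-ma-zhang}. Loops that stay in one orbit appear as `ghost loops' in quasi-elliptic cohomology, following Rezk \cite{huan}. Restricting weights to convex `windows' is familiar from geometric invariant theory \cite{halpern-leistner,spenko-vdb}. In Theorem B we use Schwede's global Adams operations to let $\psi^m$ act on basic K-theory.\medskip

{\bf Conventions.}
Subgroups are closed, and $H^\circ$ is the identity component of $H$. We use freely that compact smooth $G$-manifolds, and restrictions of finite complexes to subgroups, have the homotopy type of finite equivariant complexes. Our statements can be checked on each component of $X/G$, so we assume that $X/G$ is connected.

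As in \cite{schwede}, $C$ is the Galois group of $\mC$ over $\mR$, $T=U(1)$ and $\tilde T=T\rtimes C$. An {\em augmented Lie group} is a compact Lie group $\Gamma$ with a homomorphism to $C$. On a {\em Real} $\Gamma$-vector bundle, elements act linearly or conjugate-linearly according to their augmentation. The {\em weights} of a Lie algebra element on a complex representation are its eigenvalues divided by $2\pi i$. For a character $\lambda$, we write $d\lambda$ for the resulting linear form.

\section{K-theory with restricted isotropy representations}

In this section we set up variants of equivariant K-theory in which only some representations of the isotropy groups are allowed. The main result is Proposition \ref{prop:descent}, which shows that basic K-theory is determined by abelian subgroups.

\begin{construction}[Coefficient spectra]
Let $\Gamma$ be an augmented Lie group and $X$ a $\Gamma$-space. We write $\Oc/X$ for the $\infty$-category of $\Gamma$-orbits with a map to $X$. A {\em coefficient spectrum} is a contravariant functor $M$ from $\Oc/X$ to spectra. For a $\Gamma$-space $Y$ over $X$, we let $M(Y)$ be the limit of $M$ over $\Oc/Y$. We let $M(Y,Y')$ be the fibre of $M(Y)\to M(Y')$, and we write $\tilde M$ for the reduced theory.

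By Elmendorf's theorem, $M$ takes homotopy colimits of $\Gamma$-spaces to limits. So a morphism of coefficient spectra that is an equivalence on the orbits from which $Y$ is built is an equivalence on $Y$. Relative CW-approximation gives a second consequence, for arbitrary $\Gamma$-spaces:
\begin{equation}\label{eq:family}
\parbox{0.85\linewidth}{If $M$ vanishes on orbits with isotropy in a family $\mathcal F$, and $Y'\to Y$ is a weak equivalence on $H$-fixed points for all $H\notin\mathcal F$, then $M(Y)\to M(Y')$ is an equivalence.}
\end{equation}
\end{construction}

\begin{construction}[Windows]
The classifying spaces of the topological groupoids of Real $\Gamma$-vector bundles over orbits form a functor to $E_\infty$-semirings. A {\em window} $W$ specifies, for each object $O\to X$ of $\Oc/X$, a set of isomorphism classes of Real bundles over $O$. These sets must contain $0$ and be closed under sums, summands, and pullback along morphisms of $\Oc/X$.

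The corresponding path components form a subfunctor, which is a module over the semiring of real vector spaces. We group complete it and invert the Bott class in $\pi_8(ko)$. This yields a coefficient spectrum $K[W]$. Its value on an orbit is a sum of copies of $KO$, $KU$ and $KSp$, one for each irreducible bundle in the window.

Group completion is symmetric monoidal \cite{ggn}. So whenever $W\otimes W'\subset W''$, there are pairings $K[W]\wedge K[W']\to K[W'']$. They are associative and compatible with enlarging windows. Two bundles over $Y$ whose restrictions to orbits lie in $W$, together with an isomorphism between them over $Y'$, define a class in $\pi_0K[W](Y,Y')$. The window of all bundles gives ordinary Real-equivariant K-theory, which we denote by $K$.
\end{construction}

\begin{construction}[Basic K-theory]\label{con:basic}
The {\em basic window} consists of the bundles over $\Gamma/H$ on whose fibre $H^\circ$ acts trivially. We write $K^\bb$ for the resulting theory and $\iota\colon K^\bb\to K$ for the map that enlarges the window. For a trivially augmented group $G$ we obtain theories $KU_G^\bb$ and $KU_G$. For $\Gamma=G\times C$ and a finite $G$-complex $X$ with trivial $C$-action, we have $\pi_0K(X)=KO_G(X)$, and we set
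\[ KO_G^\bb(X)\ =\ \pi_0K^\bb(X)\ =\ \pi_0\Big(\lim_{G/H\to X}KO^{\pi_0H}\Big)\ . \]
Here $KO^F$ is the K-theory spectrum of real representations of $F$. Induction over cells shows that $KO_G^\bb(X)$ is a finitely generated abelian group. If all isotropy groups of $X$ are connected, the map from the constant coefficient spectrum $KO$ is an equivalence on all cells. Then $KO_G^\bb(X)=KO(X/G)$, and $\iota$ is the pullback map.
\end{construction}

\begin{construction}\label{con:E}
We fix an embedding $G\leq U(d)$ and let $Fl$ be the manifold of complete flags in $\mC^d$. A subgroup of $G$ has a fixed point on $Fl$ if and only if it is abelian. So the realization $E\Ac$ of the simplicial space $[j]\mapsto Fl^{j+1}$ is a universal space for the family $\Ac$ of abelian subgroups. We set $\mE=E\Ac\times EC$.

The $G$-space $X\times E\Ac$ is built from orbits of only {\em finitely many types}. Indeed, it is a homotopy colimit of manifolds $G/H\times Fl^{j+1}$, for finitely many $H$. An intersection $S$ of maximal tori of $U(d)$ is the unitary group of a commutative unital $\ast$-subalgebra of $M_d(\mC)$, so there are finitely many such $S$ up to conjugacy. And each compact $G$-manifold $G/H\times U(d)/S$ has finitely many orbit types.
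\end{construction}

\begin{prop}\label{prop:descent}
For every finite $G$-CW-complex $X$, considered as a $(G\times C)$-space, the maps $K(X)\to K(X\times\mE)$ and $K^\bb(X)\to K^\bb(X\times\mE)$ are equivalences.
\end{prop}
\begin{proof}
We may assume that $X=G/H$. The map $KO^H\to(KU^H)^{hC}$ is an equivalence, see \cite[Appendix B]{schwede}, and likewise for $\pi_0H$. So it suffices to show that the reduced theories of $KU_H$ and $KU_H^\bb$ vanish on the unreduced suspension $\tilde E\Ac$ of $E\Ac$. For $KU_H$ this holds because $KU_H$ is a retract of $\map(Fl_+,KU_H)$ by \cite{atiyah}, and $Fl_+\wedge\tilde E\Ac$ is contractible.

For $M=KU^\bb_H$ we use induction over subgroups, and we may assume that $H$ is not abelian. By induction, $\tilde M(Z\wedge\tilde E\Ac)=0$ for every based complex $Z$ built from orbits with proper isotropy. Let $F=\pi_0H$, let $V$ be its reduced complex regular representation, and let $e=\lambda_{-1}(V)\in R(F)$. The Thom isomorphism for $V$ holds in $M$, since on an orbit $H/L$ it is Bott periodicity for $\pi_0L$. The cofibre of $S^0\to S^V$ is built from proper orbits, so $e$ acts invertibly on $\tilde M(\tilde E\Ac)$.

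If $F$ is not cyclic, every element of $F$ fixes a nonzero vector of $V$. Then $e=0$, and we are done. So let $F$ be cyclic. Let $M'$ be the limit of the tower of copies of $M$ along multiplication by $e$, and let $\Pc$ be the family of proper subgroups. Then
\[ \tilde M(\tilde E\Ac)\ \simeq\ \tilde M'(\tilde E\Ac)\ \simeq\ \tilde M'(\tilde E\Pc\wedge\tilde E\Ac)\ \simeq\ \tilde M'(\tilde E\Pc)\ . \]
It suffices to show that the reduced Bredon cohomology of $\tilde E\Pc$ with coefficients in $\pi_nM'$ vanishes for all $n$.

The subgroups $R(\pi_0L)\subset R(L)$ form a sub-Mackey functor of the representation rings. To see that they are closed under transfers, evaluate the character of a transfer of $w\in R(\pi_0L)$ at an element $h$. Apply the double coset formula \cite[IV.6]{lms} to the closed subgroup generated by $h$. Transfers from its proper subgroups vanish at $h$, so the value is an integral combination of character values of $w$. Hence the character takes only countably many values, and so it is locally constant.

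Each $\pi_nM'$ is the limit or derived limit of a tower of copies of this Mackey functor along $e$. So it is a Mackey functor on which $e$ acts invertibly, and Bredon cohomology with these coefficients is represented by a genuine $H$-spectrum \cite{lmm}. For a proper subgroup $L$, the class $[H/L]$ in the Burnside ring acts as zero on the cohomology of $\tilde E\Pc$, because $H/L_+\wedge\tilde E\Pc$ is contractible. On the coefficients it acts as multiplication by
\[ \tr_L^H(1)\ =\ {\sum}_i(-1)^i[H^i(H/L;\mC)]\ \in\ R(F)\ . \]
So it remains to find a proper subgroup $L$ for which this element divides a power of $e$.

If $H^\circ$ is not abelian, we take the normalizer of a maximal torus. Then $H/L$ is rationally acyclic, and the element is $1$. If $H^\circ$ is abelian, we take the centralizer of an element $h$ that generates $F$. It is proper because $H$ is not abelian. Then $H/L$ is a torus, and $h$ has no nonzero fixed vector in $H^1(H/L;\mC)$. So $\tr_L^H(1)$ is a product of factors $1-\chi$ for non-trivial characters $\chi$ of $F$, and each factor divides $e$.
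\end{proof}

\section{A Thom isomorphism with bounded weights}

This section shows that, for abelian groups, the Thom isomorphism shifts convex windows by exactly the weights of the spinor module.

Let $A$ be an abelian compact Lie group with trivial augmentation, and let $P\subset\Lie(A)$ be a compact convex polytope, possibly empty. A concave piecewise affine function $\phi\colon P\to\mR$ defines a window. Over $A/B$ it consists of the sums of characters $\lambda$ of $B$ such that $d\lambda\geq\phi$ on $P\cap\Lie(B)$. We write $K[\phi]$ for the associated theory.

Let $U$ be an even-dimensional orthogonal $A$-representation with a spin$^c$ structure, i.e., an irreducible graded complex Clifford module $S$ with compatible $A$-action. We let $\phi_S(u)$ be the smallest weight of $u$ on $S$. Clifford multiplication defines a Thom class $\tau_S\in\pi_0\tilde K[\phi_S](S^U)$.

\begin{theorem}\label{thm:thom}
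For every $A$-space $Y$, multiplication by $\tau_S$ is an equivalence
\[ K[\phi](Y)\ \longrightarrow\ \tilde K[\phi+\phi_S](Y_+\wedge S^U)\ . \]
\end{theorem}
\begin{proof}
It suffices to treat orbits. The hypotheses pass to subgroups, so we may assume that $Y$ is a point. We argue in three steps.

First suppose that $A^\circ$ acts trivially on $U$. Then it acts on $S$ by a character $\chi$, and $\phi_S=d\chi$. On spaces with trivial $A^\circ$-action, equivariant K-theory is graded by the characters of $A^\circ$, and $K[\phi]$ is a sum of graded pieces. The ordinary Thom isomorphism \cite{atiyah} shifts the grading by $\chi$, which proves this case.

Second, let $U$ be a character $\mu$ of infinite order, and let $S$ be its exterior algebra. Then $\phi_S=\min(0,d\mu)$. Put $B=\ker(\mu)$. Let $W$ and $W'$ be the sets of characters of $A$ in the windows of $\phi$ and $\phi+\phi_S$. These windows agree over $A/B$, where they contain a set $W''$ of characters. The Thom class restricts to $1-\mu$ on $S^0$. By the cofibre sequence $A/B_+\to S^0\to S^\mu$, it suffices to show that
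\begin{equation}\label{eq:ses}
0\longrightarrow\mZ[W]\xrightarrow{1-\mu}\mZ[W']\longrightarrow\mZ[W'']\longrightarrow0
\end{equation}
is exact. This sequence is a direct sum over the cosets $\{\lambda\mu^s:s\in\mZ\}$.

We fix $\lambda$ and set $g=\phi-d\lambda$. If $g>0$ somewhere on $P\cap\ker(d\mu)$, all three summands are zero. Otherwise $\lambda|_B\in W''$, and we put
\[ a=\sup_{u\in P,\ d\mu(u)>0}\frac{g(u)}{d\mu(u)}\ ,\qquad b=\inf_{u\in P,\ d\mu(u)<0}\frac{g(u)}{d\mu(u)}\ , \]
allowing $a=-\infty$ and $b=\infty$. Then $\lambda\mu^s\in W$ if and only if $a\leq s\leq b$. And $\lambda\mu^s\in W'$ if and only if $a\leq s\leq b+1$.

The function $k(z)=\max\{g(u):u\in P,\ d\mu(u)=z\}$ is concave and piecewise affine on the compact interval $d\mu(P)$, and $k(0)\leq0$ if this value is defined. So some real number $s$ satisfies $k(z)\leq sz$ for all $z$, which means that $a\leq s\leq b$. Hence $[a,b+1]$ contains an integer. The integers in $[a,b]$ index the pairs of consecutive integers in $[a,b+1]$, so this summand of \eqref{eq:ses} is exact.

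Third, a general $U$ is the sum of $U^{A^\circ}$ and characters $\mu_j$ of infinite order. Accordingly, $S$ is the graded tensor product of an irreducible module for $U^{A^\circ}$ and the exterior algebras of the $\mu_j$. Smallest weights add under tensor products. The first two steps, which we know for all subgroups and hence for all $Y$, prove the theorem with $\tau_S$ replaced by the product $\tau'$ of the Thom classes of the factors. For $\phi=0$ this shows that $\pi_0\tilde K[\phi_S](S^U)$ injects into $\widetilde{KU}_A(S^U)$. The classes $\tau_S$ and $\tau'$ agree there, so they are equal.
\end{proof}

\section{Ghost loops and the rigidity theorem}

In this section we prove Theorem A. The main step is Theorem \ref{thm:rigid}, which holds for maps of sphere bundles of any degree.

An equivariant spin bundle $E$ of rank divisible by $8$ has a Thom class $\tau(E)\in KO_G(S^E,\infty)$, where $\infty$ denotes the section at infinity. If $F$ is another such bundle and $f\colon S^E\to S^F$ is a fibrewise based $G$-map, we define $\delta(f)\in KO_G(X)$ by
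\[ f^*\tau(F)\ =\ \delta(f)\cdot\tau(E)\ . \]

\begin{theorem}\label{thm:rigid}
Let $E$ and $F$ be $G$-equivariant spin bundles of rank divisible by $8$ over a finite $G$-CW-complex $X$. Suppose that $E_x$ and $F_x$ are isomorphic as representations of every torus in $G_x$, for all $x\in X$. Then for every fibrewise based $G$-map $f\colon S^E\to S^F$, the classes $\delta(f)$ and $\delta(f)\cdot([E]-[F])$ are basic.
\end{theorem}

The next two constructions use the notation of the theorem. We work with the augmented Lie group $\Gamma=G\times\tilde T$, which acts on $X$ through $G$ and on $\mE$ through $G\times C$. We identify $\Lie(T)$ with $\mR$ so that $1$ has weight $n$ on the Real representation $\mC(n)$ with character $q^n$.

\begin{construction}[Weight bounds for loops]\label{con:bounds}
For $v\in\Lie(G)$, let $\|v\|$ be the largest absolute value of a weight of $v$ on $\mC^d$. This is an invariant norm, and its balls meet abelian subalgebras in polytopes. By Construction \ref{con:E}, the space $X\times E\Ac$ is built from finitely many types of orbits $G/A$. The forms $d\lambda$ on $\Lie(A)$ form a lattice, so we can choose $R>0$ such that
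\begin{equation}\label{eq:R}
\parbox{0.85\linewidth}{for these groups $A$, every nonzero $d\lambda$ takes a value less than $-1$ on the ball of radius $R$ in $\Lie(A)$.}
\end{equation}
Next we choose an integer $N\geq1$ that bounds the absolute values of the weights of $v$ on $E_x\otimes\mC$, for all $x\in X$ and all $v\in\Lie(G_x)$ with $\|v\|\leq R$.

Let $\Lc E$ be the bundle of trigonometric polynomial loops $\mR/\mZ\to E_x$ of degree at most $N$. The group $\tilde T$ acts by rotating and reflecting the loop parameter, so that
\[ \Lc E\ \cong\ E\oplus\bigoplus_{n=1}^N E\otimes_\mR\mC(n)\ . \]
We tensor the complexified spinor bundle of $E$ with the exterior algebras of the Real bundles $E\otimes\mC(n)$. The result is a Real $\Gamma$-bundle of irreducible graded Clifford modules for $\Lc E$. For $v\in\Lie(G_x)$, the smallest weight of $(v,1)$ on its fibre is
\[ \phi(x,v)\ =\ -\frac14\sum_s|s|\ +\ \sum_{n=1}^N\sum_s\min(0,n+s)\ , \]
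where $s$ runs over the weights of $v$ on $E_x\otimes\mC$, with multiplicity. By hypothesis, $F$ gives the same function. We have $\phi(x,0)=0$ and $\phi(gx,\pm\Ad_gv)=\phi(x,v)$.

For a point $y$ of a $\Gamma$-space over $X$, lying over $x$, we put
\[ P_y\ =\ \{v\in\Lie(G)\ :\ \|v\|\leq R,\ (v,1)\in\Lie(\Gamma_y)\}\ . \]
Let $\beta$ be one of the functions $0$, $2$, $\phi$, $\phi+2$. It defines a window: a Real bundle over an orbit belongs to it if, for all $y$ and all $v\in P_y$, the weights of $(v,1)$ on the fibre at $y$ are at least $\beta(x,v)$. By the symmetry of $\beta$, it suffices to check this at one point of the orbit. We write $K[\beta]$ for the theory, and we form the cofibres
\[ M[0]=K[0]/K[2]\qquad\text{and}\qquad M[\phi]=K[\phi]/K[\phi+2]\ . \]
We abbreviate $M[\beta](Y\times\mE)$ to $\hat M[\beta](Y)$. The Clifford modules define Thom classes $\tau_E\in\pi_0K[\phi](S^{\Lc E},\infty)$ and $\tau_F\in\pi_0K[\phi](S^{\Lc F},\infty)$.
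\end{construction}

\begin{construction}[Ghost loops]
Let $\Gc E\subset S^{\Lc E}$ be the $\Gamma$-subspace of points $y$ with $P_y\ne\emptyset$. It consists of the section at infinity and the loops
\[ \theta\ \longmapsto\ \exp(-\theta v)\cdot e\ ,\qquad v\in\Lie(G_x),\quad \|v\|\leq R,\quad e\in E_x,\quad \exp(v)\cdot e=e\ . \]
All such loops have degree at most $N$, by the choice of $N$. Composition with $f$ takes this loop to $\theta\mapsto\exp(-\theta v)\cdot f(e)$. That is either constant at $\infty$, or a loop of the same kind in $F_x$. So composition defines a $\Gamma$-equivariant map over $X$
\[ \Gc f\ :\ (\Gc E,\infty)\ \longrightarrow\ (\Gc F,\infty)\ , \]
which restricts to $f$ on the subspace $S^E$ of constant loops.

This map is continuous. Indeed, the triples $(x,v,e)$ as above, with $e=\infty$ allowed, form a compact space. It maps continuously onto $\Gc E$, since the $L^2$-norm of the loop is $|e|$. So $\Gc E$ has the quotient topology, and $\Gc f$ is induced by $(x,v,e)\mapsto(x,v,f(e))$.
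\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We claim that both maps
\[ \hat M[0](X)\ \xrightarrow{\ \cdot\tau_E\ }\ \hat M[\phi](S^{\Lc E},\infty)\ \longrightarrow\ \hat M[\phi](\Gc E,\infty) \]
are equivalences. For the first, this can be checked over the orbits of $X\times\mE$. Their isotropy groups are abelian and trivially augmented, so Theorem \ref{thm:thom} applies, for the constant functions $0$ and $2$. For the second, note that $M[\phi]$ vanishes on orbits with $P_y=\emptyset$, because there both windows contain all bundles. The isotropy groups of these orbits form a family. Every subgroup outside that family has the same fixed points on $\Gc E$ as on $S^{\Lc E}$, so \eqref{eq:family} applies.

Hence there is a class $w\in\pi_0\hat M[0](X)$ such that
\begin{equation}\label{eq:w}
w\cdot\tau_E\ =\ (\Gc f)^*(\tau_F)\qquad\text{in }\pi_0\hat M[\phi](\Gc E,\infty)\ .
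\end{equation}

On spaces with trivial $T$-action, all our theories are graded by the $T$-weight $n$. The theory $K[2]$ lies in weights $n\geq2$, because $0\in P_y$. So $M[0]$ projects to the parts of $K[0]$ of weights $n=0$ and $n=1$. Consider one of the orbits from which $X\times\mE$ is built, with isotropy group $A\times T$. A character $\lambda q^n$ lies in the window of $0$ if and only if $d\lambda+n\geq0$ on the ball of radius $R$. For $n\in\{0,1\}$, condition \eqref{eq:R} makes this equivalent to $d\lambda=0$. So on $X\times\mE$ both parts are basic K-theory. By Proposition \ref{prop:descent}, the class $w$ thus has components
\[ w_0,\ w_1\ \in\ KO^\bb_G(X)\ . \]

To identify their images, we restrict \eqref{eq:w} to constant loops, and we enlarge all windows by imposing the condition only for $v=0$. Since $\phi(x,0)=0$, Proposition \ref{prop:descent} identifies the resulting group with $KO_G(S^E,\infty)[q]/(q^2)$. The class $w$ becomes $\iota(w_0)+\iota(w_1)q$. The class $\tau_E$ becomes
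\[ \tau(E)\cdot\prod_{n=1}^N\lambda_{-q^n}(E)\ \equiv\ \tau(E)\cdot(1-q[E])\ , \]
and similarly for $F$. After cancelling $\tau(E)$, we obtain
\[ (\iota(w_0)+\iota(w_1)q)\cdot(1-q[E])\ \equiv\ \delta(f)\cdot(1-q[F])\pmod{q^2}\ . \]
So $\iota(w_0)=\delta(f)$ and $\iota(w_1)=\delta(f)\cdot([E]-[F])$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\xi\in KO_G(X)$ be $J$-trivial and $\Lambda=\mZ$, or let $\xi$ be $p$-trivial and $\Lambda=\mZ_{(p)}$. In the second case, replace $\xi$ by a suitable multiple prime to $p$. Then $\xi=[E]-[F]$ for bundles and a map $f$ as in Theorem \ref{thm:rigid}, and $\delta(f)=\iota(w_0)$ for a unit $w_0$ of $KO_G^\bb(X)\otimes\Lambda$. In particular, $\xi$ lies in $B_G(X)\otimes\Lambda$.
\end{prop}
\begin{proof}
We start with a map $f\colon S^E\to S^F$ that is a $\Lambda$-homology equivalence on all fixed sets of all fibres. If $2$ is invertible in $\Lambda$, we replace $f$ by its $8$-fold fibrewise smash power. Both bundles then have quaternionic structures, and hence spin structures.

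Otherwise we add $7E$ to both bundles, which makes $E$ spin of rank divisible by $8$. The map $f$ has odd degree, so $E$ and $F$ have the same Stiefel--Whitney classes on the homotopy orbit space $X_{hG}$. Thus $F$ has an orientation and a spin structure there. These come from equivariant ones, because double covers of $Y_{hG}$ correspond to equivariant double covers of $Y$; we apply this to $X$ and to the oriented frame bundle of $F$.

A real representation of a torus is determined by the dimensions of the fixed spaces of its subgroups. So Theorem \ref{thm:rigid} applies and gives classes $w_0$ and $w_1$ with $\iota(w_0)=\delta(f)$ and $\iota(w_1)=\delta(f)\cdot\xi$.

For $H=G_x$, the map $f_x$ is a $\Lambda$-local equivalence of $H$-spectra, as one sees on geometric fixed points. So the restriction of $w_0$ to $RO(\pi_0H)$ becomes a unit in $RO(H)\otimes\Lambda$. Taking $H^\circ$-invariants is $RO(\pi_0H)$-linear, so it is already a unit in $RO(\pi_0H)\otimes\Lambda$. Hence multiplication by $w_0$ is a $\Lambda$-local equivalence on every cell, and so on $X$. Finally, $\xi=\iota(w_0^{-1}w_1)$.
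\end{proof}

\begin{construction}[Basic spherical fibrations]\label{con:spheres}
The $\infty$-categories $Sp_H$ of genuine $H$-spectra form a functor on the global orbit category. The assignment $V\mapsto S^V$ extends to a natural infinite loop map from $\Omega^\infty KO^H$ to the Picard space of $Sp_H$; see \cite{brink-lenz}. So a class $y\in KO_G^\bb(X)$ determines a compatible family of invertible $\pi_0H$-spectra $S^y_o$, indexed by the orbits $o\colon G/H\to X$. Their inflations form the stable spherical fibration of $\iota(y)$.

We define a coefficient spectrum by $\Sc_y(o)=\map_{\pi_0H}(S_o^y,\mS)$. Since $X$ is finite, inflation takes an element of $\pi_0\Sc_y(X)$ to the stable class of a fibrewise based $G$-map $S^E\to S^F$ with $[E]-[F]=\iota(y)$. On the fibre over $x$, this map is stably inflated from $\pi_0(G_x)$.
\end{construction}

\begin{theorem}\label{thm:A}
Every $J$-trivial class in $KO_G(X)$ is basic. The $J$-trivial classes have finite index in the group of basic classes $\xi$ with $\dim(\xi_x^H)=0$ for all $x\in X$ and $H\leq G_x$.
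\end{theorem}
\begin{proof}
The first claim is Proposition \ref{prop:lift}, and $J$-trivial classes clearly satisfy the dimension condition. Now suppose that $\iota(y)$ satisfies it. For a finite group $F$, a virtual representation all of whose fixed spaces have dimension $0$ has finite order in $\pi_0\pic(Sp_F)$, see \cite{flm}. The higher homotopy groups of $\pic(Sp_F)$ are finite. So a multiple of the family $S^y$ is trivial on the $0$-skeleton of $X$, and a further multiple is trivial on $X$. The same multiple of $\iota(y)$ is $J$-trivial. Since $B_G(X)$ is finitely generated, this proves the second claim.
\end{proof}

\section{The Adams conjecture}

In this section we prove Theorems B and C. Throughout, $\pi_0(G_x)$ is a $p$-group for all $x\in X$. We first identify $p$-adic basic K-theory with the K-theory of an ordinary space. Proposition \ref{prop:detect} then lets us apply the classical theory.

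\begin{construction}
We define
\[ \bar X\ =\ \colim_{G/H\to X}\,B\pi_0H\ . \]
This is a connected space of finite type, built from one copy of $D^n\times B\pi_0H$ for each cell $D^n\times G/H$ of $X$. It receives a map from $X_{hG}=\colim BH$. We write $KO(-;\mZ_p)$ for the theory represented by the $p$-completion of $KO$. For a finite $p$-group $F$, the Atiyah--Segal theorem \cite{atiyah-segal} identifies the $p$-completions of $KO^F$ and $\map(BF_+,KO)$. Induction over cells gives a ring isomorphism
\begin{equation}\label{eq:AS}
KO_G^\bb(X)\otimes\mZ_p\ \cong\ KO(\bar X;\mZ_p)\ ,
\end{equation}
compatible with the maps to $KO(X_{hG};\mZ_p)$.

By \cite[Theorem E]{schwede}, the operation $\psi^m$ on Real-equivariant K-theory of finite complexes is induced by a Real-global self-map of $\mathbf{BUP}$. On the groups $H\times C$ this gives self-maps of $\Omega^\infty KO^H$, natural on the global orbit category. So $\psi^m$ acts on $KO_G^\bb(X)$, compatibly with $\iota$ and with the map to $KO(\bar X;\mZ_p)$. Consequently the map
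\[ \iota\ :\ KO(\bar X;\mZ_p)\ \longrightarrow\ KO_G(X)\otimes\mZ_p \]
obtained from \eqref{eq:AS} commutes with all Adams operations.
\end{construction}

The next argument is in the spirit of McClure's detection theorem \cite{mcclure-restriction}.

\begin{prop}\label{prop:detect}
If a class $y\in KO(\bar X;\mZ_p)$ vanishes on $X_{hG}$, then $\iota(y)=0$.
\end{prop}
\begin{proof}
Replacing $X$ by $U(d)\times_GX$, we may assume that $G=U(d)$, with maximal torus $D$. The ring $R=RO(G)\otimes\mZ_p$ is noetherian. Both $R(D)\otimes\mZ_p$ and $M=KO_G(X)\otimes\mZ_p$ are finitely generated $R$-modules. Let $I\subset R$ be the augmentation ideal, and set $z=\iota(y)$.

We first show that $z\in p^nM$ for all $n$. By the Atiyah--Segal theorem, $z$ lies in $\bigcap_kI^kM$. By Krull's intersection theorem, $(1-a)z=0$ for some $a\in I$. Let $\mathfrak m$ be a maximal ideal of $R$ that contains $p$. It is the kernel of the restriction to $R$ of a homomorphism from $R(D)\otimes\mZ_p$ to a finite field $\mF$. So $\psi^m(I)\subset\mathfrak m$ whenever $m$ is divisible by the order of $\mF^\times$.

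That order is prime to $p$, so such an $m$ can be chosen $p$-adically as close to $1$ as we like. The group $\mZ_p^\times$ acts continuously by Adams operations on the finitely generated $\mZ_p$-module $KO(\bar X;\mZ_p)$. So we can arrange that $\psi^mz\equiv z$ modulo $p^nM$. Applying $\psi^m$ to $(1-a)z=0$ then gives $(1-\psi^ma)z\in p^nM$. Thus the annihilator of $z$ in $M/p^nM$ is contained in no maximal ideal, and $z\in p^nM$.

It remains to show that $Q=\bigcap_np^nM$ is zero. The Artin--Rees lemma gives $Q=pQ$. The kernel of the map from $M$ to $M'=KU_D(X)\otimes\mZ_p$ is annihilated by $2$. So it suffices to show that $\bigcap_np^nM'=0$.

If not, this module contains an element $z'$ whose annihilator is a prime ideal $\mathfrak p$ of $R(D)\otimes\mZ_p$. The characters $\lambda$ with $1-\lambda\in\mathfrak p$ form the character group of a quotient $D/S$. We have $(R(H)\otimes\mZ_p)_{\mathfrak p}=0$ unless $S\leq H$, so $z'$ restricts non-trivially to $X^S$. As an $R(D/S)$-module, $KU_D(X^S)$ is a direct sum of copies of $KU_{D/S}(X^S)$. So we obtain a nonzero element $z''$ of $KU_{D/S}(X^S)\otimes\mZ_p$ that is divisible by every power of $p$ and annihilated by the augmentation ideal. Krull's theorem gives $(1-pc)z''=0$ for some $c\in R(D/S)\otimes\mZ_p$. But $c$ acts on $z''$ as a $p$-adic integer, so $z''=0$. This is a contradiction.
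\end{proof}

We use two classical results. The first is the Adams conjecture \cite{quillen,sullivan}: for a finite complex $Y$ and $\eta\in KO(Y)$, the class $r^e(\psi^r\eta-\eta)$ is $J$-trivial for some $e$.

For the second, let $Y$ be connected and of finite type. Let $I(Y)\subset KO(Y;\mZ_p)$ be the ideal of classes of dimension $0$, with vanishing first Stiefel--Whitney class if $p=2$. The cannibalistic class is a natural homomorphism $\rho^r\colon I(Y)\to1+I(Y)$ that commutes with the action of $\mZ_p^\times$. Let $\Delta\leq\mZ_p^\times$ be the subgroup of order $p-1$. Let $\pi$ be the projection onto the $\Delta$-invariants, on either group. Then
\begin{equation}\label{eq:rho}
\parbox{0.85\linewidth}{$\rho^r$ is bijective on $\Delta$-invariants, and $\psi^r-1$ is bijective on the kernel of $\pi$ in $I(Y)$.}
\end{equation}
This follows from Adams' calculation on spheres \cite{adams}; see also \cite{atiyah-segal-exp} and \cite[Chapter V]{may}.

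\begin{theorem}\label{thm:B}
A class $\xi\in KO_G(X)$ is $p$-trivial if and only if a multiple of it prime to $p$ lies in $(\psi^r-1)B_G(X)$.
\end{theorem}
\begin{proof}
Let $\xi$ be $p$-trivial. After passing to a multiple, Proposition \ref{prop:lift} provides $f\colon S^E\to S^F$, a unit $w_0$, and a class $y\in KO(\bar X;\mZ_p)$ with $\iota(y)=\xi=[E]-[F]$. Applying $\psi^r$ to $f^*\tau(F)=\delta(f)\tau(E)$ gives
\[ \rho^r(\xi)\ =\ \delta(f)/\psi^r\delta(f)\qquad\text{on }X_{hG}\ . \]
We multiply $w_0^{-1}$ by a $p$-adic unit, and for $p=2$ also by a real line bundle, to obtain a class $u\in1+I(\bar X)$. These factors are fixed by $\psi^r$. So $\rho^r(\xi)=\psi^r(u)/u$ on $X_{hG}$.

By \eqref{eq:rho} there is a class $\eta\in I(\bar X)$ such that
\[ \rho^r(\pi\eta)=\pi u\qquad\text{and}\qquad(\psi^r-1)(\eta-\pi\eta)=y-\pi y\ ; \]
the second condition is vacuous for $p=2$. The class $z=y-(\psi^r-1)\eta$ is $\Delta$-invariant. Its pullback lies in $I(X_{hG})$ and satisfies
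\[ \rho^r(z)\ =\ \pi(\psi^r(u)/u)\cdot\big(\psi^r(\pi u)/\pi u\big)^{-1}\ =\ 1\ . \]
So $z$ vanishes on $X_{hG}$ by \eqref{eq:rho}, and $\iota(z)=0$ by Proposition \ref{prop:detect}. Hence $\xi$ lies in $(\psi^r-1)B_G(X)\otimes\mZ_p$. As $\mZ_p$ is faithfully flat over $\mZ_{(p)}$, a multiple of $\xi$ prime to $p$ lies in $(\psi^r-1)B_G(X)$.

Conversely, let $y=\psi^r\eta-\eta$ with $\eta\in KO_G^\bb(X)$. We show that $\iota(y)$ is $p$-trivial. By Carlsson's theorem \cite{carlsson}, for every finite $p$-group $F$ and every finite $F$-spectrum $Z$, the map
\[ \map_F(Z,\mS)\ \longrightarrow\ \map(Z,\mS^\wedge_p)^{hF} \]
is a $p$-completion. Induction over cells identifies $\pi_0\Sc_y(X)\otimes\mZ_p$ with the group of fibrewise stable maps $S^y\to\mS_p^\wedge$ over $\bar X$.

The class $y$ is orientable on $\bar X$, because $r$ is odd. By the Adams conjecture, its spherical fibration has order prime to $p$ on each finite skeleton, and so it is trivial there after $p$-completion. On each skeleton, the classes of maps $S^y\to\mS^\wedge_p$ of unit degree thus form a non-empty compact set. The inverse limit of these sets is non-empty, so such a map exists over $\bar X$. Hence some element of $\pi_0\Sc_y(X)$ has underlying degree prime to $p$.

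Over $x\in X$, this element is a stable map of representation spheres for the $p$-group $\pi_0(G_x)$. By Smith theory, it is a mod $p$ homology equivalence on all fixed sets. The same is then true of its inflation to $G_x$. So the map $S^E\to S^F$ of Construction \ref{con:spheres} shows that $\iota(y)$ is $p$-trivial.
\end{proof}

\begin{cor}\label{cor:C}
If all isotropy groups of $X$ are connected, the $J$-trivial classes in $KO_G(X)$ are exactly the pullbacks of the $J$-trivial classes in $KO(X/G)$.
\end{cor}
\begin{proof}
These pullbacks form a group $Q$ of $J$-trivial classes. Let $\xi$ be $J$-trivial and let $p$ be any prime. We have $KO_G^\bb(X)=KO(X/G)$. So Theorem \ref{thm:B} and the Adams conjecture for $X/G$ show that a multiple of $\xi$ prime to $p$ lies in $Q$. As $p$ is arbitrary, $\xi\in Q$.
\end{proof}

\section{Splittings, tangent bundles, and an example}

In this section we deduce Theorems D and E. We end with an example showing that Theorem A detects more than finite subgroups and fixed sets of circles do. The component groups are again arbitrary.

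\begin{theorem}\label{thm:D}\
\begin{enumerate}[\em (i)]
\item If a connected normal subgroup $N$ acts trivially on $X$, then every $J$-trivial class in $KO_G(X)$ lies in the summand $KO_{G/N}(X)$.
\item Let $n\geq1$, and let $Q\subset\widetilde{KO}_G(S^{n+1})$ be the sum of the isotypical summands of finitely many irreducible representations that are non-trivial on $G^\circ$. Then $J\colon Q\to\pi_n^G(\mS)$ is split injective.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We have $N\leq G_x^\circ$ for all $x$. So on the cells of $X$, the basic window consists of bundles with trivial $N$-action. Hence $\iota$ factors through $KO_{G/N}(X)$, and Theorem \ref{thm:A} applies.

(ii) Part (i) for $N=G^\circ$ shows that $J$ is injective on $Q$. Suppose that $a\in Q$ and that $J(a)$ is divisible by $k$ in $\pi_n^G(\mS)=\pi_{n+1}\pic(Sp_G)$. Then the pullback of $a$ along the collapse map $S^n\cup_ke^{n+1}\to S^{n+1}$ is $J$-trivial. It is zero by (i), so $a\in kQ$. Thus $J(Q)$ is a finitely generated pure subgroup.

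By the tom Dieck splitting, $\pi_n^G(\mS)$ is a direct sum of finitely generated groups. So $J(Q)$ lies in a finitely generated direct summand. A pure subgroup of a finitely generated abelian group is a direct summand, which proves the claim.
\end{proof}

For an augmented Lie group $\alpha\colon G\to C$, Real $G$-bundles become real bundles for $T\rtimes_\alpha G$, with $T$ acting by scalars. Part (i) says that their spherical fibrations detect all of $KR_\alpha(X)$. This is the case that corresponds to the Real-global splitting of \cite{schwede}.

\begin{cor}\label{cor:E}
Let $h\colon M\to M'$ be a $G$-homotopy equivalence of closed smooth $G$-manifolds. Then $[TM]-h^*[TM']$ is basic. If $M$ has connected isotropy groups, this class is pulled back from a $J$-trivial class on $M/G$.
\end{cor}
\begin{proof}
By Kawakubo's equivariant form of Atiyah's theorem \cite{kawakubo}, the class $[TM]-h^*[TM']$ is $J$-trivial. So Theorem \ref{thm:A} and Corollary \ref{cor:C} apply.
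\end{proof}

\begin{eg}\label{eg:torus}
Let $G=T^2$, and let $H_1$ and $H_2$ be circles in $G$ that intersect in a group $C_3$ of order $3$. Let $X$ be the threefold suspension of the mapping cone of $(G/H_1\amalg G/H_2)_+\to S^0$. Then $\widetilde{KO}_G(X)$ is the cokernel of the restriction map
\[ KO_G^{-4}(\ast)\ \longrightarrow\ KO_{H_1}^{-4}(\ast)\oplus KO_{H_2}^{-4}(\ast)\ . \]
The cokernel of $R(G)\to R(H_1)\oplus R(H_2)$ is $R(C_3)$. So $\widetilde{KO}_G(X)\otimes\mQ\cong RO(C_3)\otimes\mQ$ has dimension $2$, and $\psi^k$ acts on it by $k^2$ whenever $3\nmid k$. The same calculation shows that $\widetilde{KO}_G(X^S)$ is torsion for every circle $S\leq G$, and there are only three such fixed sets.

The isotropy groups of $X$ are connected, and $X/G\simeq S^4$. So the reduced basic classes have rank at most $1$. All torsion that occurs is bounded. We can therefore choose a class $\xi$ such that
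\begin{itemize}
\item no nonzero multiple of $\xi$ is basic,
\item $\xi$ vanishes on the fixed set of every circle, and
\item $\psi^k\xi=k^2\xi$ for all $k$ prime to $3$.
\end{itemize}

Let $F\leq G$ be finite and let $p$ be a prime. By McClure's form of the Adams conjecture \cite{mcclure}, the class $(\psi^k-1)\xi$ is $F$-equivariantly $p$-trivial for all odd $k$ prime to $p\cdot|F|$. We can choose such a $k$, prime to $3$, for which $k^2-1$ and $24$ have the same $p$-adic valuation. So $24\,\xi$ is $p$-trivial for every prime $p$ and every finite subgroup of $G$. Yet by Proposition \ref{prop:lift}, no nonzero multiple of $\xi$ is $G$-equivariantly $p$-trivial, for any $p$.
\end{eg}

\end{document}
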